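\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\N{\mathbb{N}}
\newcommand\F{\mathcal{F}}
\newcommand\aca{\mathsf{ACA}_0}
\newcommand\atr{\mathsf{ATR}_0}
\numberwithin{equation}{section}

\begin{document}
\title{Martin's Conjecture for Fast-Growing Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fast-growing hierarchies turn a function on the natural numbers into faster ones by transfinite iteration. We show that they are the only definable way of doing so. Give two increasing functions the same degree if each is bounded by an iterate of the other. On all sufficiently fast arguments, every Borel order-preserving operator on degrees is either bounded or equal to a countable stage of the binary fast-growing hierarchy, and this stage depends on no choice of notations. For operators that merely respect degrees, the same holds after one jump, and the jump cannot be omitted. This settles the analogue of Martin's conjecture for rates of growth.

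We also show that the comparability of unbounded continuous order-preserving operators is equivalent to the subsystem $\atr$ of analysis.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A \emph{fast-growing hierarchy} starts from a function $f\colon\N\to\N$ and accelerates it along a countable ordinal $\lambda$. Following Buchholz, Cichon and Weiermann \cite{BCW94}, we fix a \emph{norm} on $\lambda$, that is, a finite-to-one map $N\colon\lambda\to\N$. The \emph{binary hierarchy} over $f$ is given, for $\alpha\leq\lambda$, by
\begin{equation}\label{eqB}
B^f_\alpha(n)=\max\big(\{f(n)\}\cup\{B^f_\beta(B^f_\beta(n)):\beta<\alpha\text{ and }N\beta\leq n\}\big).
\end{equation}
Over the successor function, and with a standard norm, the stages below $\varepsilon_0$ measure the provably total functions of Peano Arithmetic; this goes back to Kreisel \cite{Kr52}. Aguilera, Pakhomov and Weiermann \cite{APW} showed that when the norm comes from a dilator, the hierarchy is a functor whose extension to the ordinals is a collapsing function. They used this to characterize $\Pi^1_1$-comprehension.

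They also point out that the known reasonable definitions of such hierarchies agree at sufficiently closed ordinals. This is one half of an old empirical observation. The other half is that the rates of growth met in proof theory and combinatorics keep turning out to be stages of the hierarchy, and so are wellordered. Neither half is literally true. A suitable norm makes $B_\omega$ dominate any prescribed function, and the rates of growth of computable functions are neither linearly ordered nor wellfounded. Pathologies of this kind have obstructed the classification of computable functions since the work of Routledge \cite{Ro53} and Feferman \cite{Fe62}; see also Wainer \cite{Wa99}.

The Turing degrees pose a similar problem, and there the proposed explanation is Martin's conjecture. Natural examples relativize, so one should classify the definable \emph{operators} on degrees, disregarding their values on small arguments. We carry this out for rates of growth.

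Let $\F$ be the set of nondecreasing functions $f\colon\N\to\N$ with $f(n)>n$ for all $n$. Write $f^k$ for the $k$th iterate of $f$, and $f\leq g$ for pointwise comparison. Put
\[f\preceq g\iff f\leq g^k\text{ for some }k,\]
and write $f\equiv g$ if $f\preceq g\preceq f$. The \emph{jump} of $f$ is $f'(n)=f^{n+1}(n)$. On honest functions, $\preceq$ is elementary reducibility and $f'$ is the usual subrecursive jump; see \cite{KSW12}. A statement holds \emph{on a cone} if, for some $h\in\F$, it holds for all $f\succeq h$.

An \emph{operator} is a map $\Phi\colon\F\to\F$. It is \emph{invariant} if $f\equiv g$ implies $\Phi(f)\equiv\Phi(g)$, and \emph{order-preserving} if $f\preceq g$ implies $\Phi(f)\preceq\Phi(g)$. It is \emph{bounded} if there is a fixed $h$ such that $\Phi(f)\preceq h$ on a cone. In \S\ref{SectHierarchy} we check that, on a cone, the degree of $B^f_\alpha$ does not depend on the norm.

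\begin{theorem}\label{MainIntro}
Let $\Phi$ be an invariant Borel operator which is not bounded. Then:
\begin{enumerate}
\item $f\preceq\Phi(f)$ on a cone;
\item there is a unique countable $\alpha>0$ such that $\Phi(f)'\equiv B^f_{\omega\cdot\alpha}$ on a cone;
\item if $\Phi$ is order-preserving, there is a unique countable $\alpha$ such that $\Phi(f)\equiv B^f_{\omega\cdot\alpha}$ on a cone.
\end{enumerate}
\end{theorem}

Thus the unbounded order-preserving Borel operators, compared on cones, are prewellordered in type $\omega_1$. The least one is the identity, and the successor operation is the jump. This describes every countable stage of the fast-growing hierarchy without reference to ordinal notations: $f\mapsto B^f_{\omega\cdot\alpha}$ is the $\alpha$th such operator. Each of them is given by one of the hierarchies $B_D$ of \cite{APW}, relativized to $f$.

The theorem is sharp. A chain of continuous invariant operators, ordered like the real line, lies strictly between the identity and the jump. So the literal analogue of the second part of Martin's conjecture is false, and clause (2) is its correct form. Moreover, ``bounded'' cannot be improved to ``constant.'' In \S\ref{SectTheorem} we prove the theorem for a general class of subrecursive reducibilities. Under the usual regularity hypotheses, it also extends beyond Borel operators.

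Theorem \ref{MainIntro} does not provide a canonical hierarchy over the successor function. The base of the cone may have to be very complicated, and our second result measures this.

\begin{theorem}\label{ATRIntro}
The following are equivalent over $\aca$:
\begin{enumerate}
\item $\atr$;
\item any two unbounded continuous order-preserving operators are comparable on a cone;
\item for any two weakly finite dilators $D$ and $E$, the operators $f\mapsto B^f_D$ and $f\mapsto B^f_E$ are comparable on a cone.
\end{enumerate}
\end{theorem}

The closest earlier results concern other degree structures. For the Turing degrees, Steel \cite{St82} and Slaman--Steel \cite{SS88} proved Martin's conjecture for uniformly invariant functions, and Slaman--Steel \cite{SS88} and Lutz--Siskind \cite{LS25} treated order-preserving functions. Montalb\'an and Walsh \cite{MW19} began the corresponding study of operators on theories, where the analogous classification of recursive monotone operators fails, by Walsh \cite{Wa23}. Our intermediate operators are in the spirit of the slow consistency statements of \cite{FRW13}.

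In our proofs, the Galvin--Prikry theorem \cite{GP73} takes the place of determinacy. Two further ingredients are classical: Borel maps become continuous on a Ramsey cube \cite{PV85}, and wellfounded families of finite sets are measured by ordinals and by fast-growing functions \cite{KS81,PR82}. These facts give an upper bound for every Borel operator. They do not give a classification, since $\Phi(f)(n)$ may depend on the whole behaviour of $f$ below $n$, and so its ordinal may change with $n$. The main work, in \S\S\ref{SectUniform}--\ref{SectTheorem}, is to control this dependence.

\section{Preliminaries}
We regard $\F$ as a closed subspace of Baire space. Since $g^k(n)\geq n+k$, we have $f\preceq g$ as soon as $f(n)\leq g^k(n)$ for some $k$ and all large $n$. Any countably many functions are eventually dominated by a single one, so the intersection of countably many cones contains a cone. If $c\in\F$, then $n\mapsto g^{c(n)}(n)$ lies between $g'$ and $g'\circ c$. Hence
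\begin{equation}\label{eqJump}
\big(n\mapsto g^{c(n)}(n)\big)\equiv g'\quad\text{whenever }c\preceq g.
\end{equation}

\begin{definition}
A \emph{reducibility} is a sequence of continuous operators $R_0,R_1,\ldots$ such that, for all $k$, $f$ and $g$:
\begin{enumerate}
\item $R_0(g)=g$, $g^2\leq R_1(g)$, and $R_k(g)\leq R_{k+1}(g)$;
\item $f\leq g$ implies $R_k(f)\leq R_k(g)$;
\item $R_k(R_k(g))\leq R_{k+1}(g)$.
\end{enumerate}
We write $f\sqsubseteq g$ if $f\leq R_k(g)$ for some $k$, and $f\approx g$ if $f\sqsubseteq g\sqsubseteq f$. The associated \emph{jump} is $g^\#(n)=R_n(g)(n)$.
\end{definition}

The relation $\sqsubseteq$ is a preorder. It contains $\preceq$, since $g^{2^k}\leq R_k(g)$ by induction on $k$. The \emph{basic} reducibility is $R_k(g)=g^{e(k)}$, where $e(0)=1$, $e(1)=2$, and $e(k+1)=e(k)^2$ for $k\geq1$. For it, $\sqsubseteq$ is $\preceq$, and $g^\#\equiv g'$ on a cone, by \eqref{eqJump}.

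More generally, consider a countable class of continuous, pointwise monotone operators which contains $g\mapsto g^2$ and is closed under composition and maxima. Every such class has a cofinal reducibility. Examples are the monotone operators that are primitive recursive, or provably total in a given sound theory, or computable.

\begin{lemma}\label{LemmaJump}
If $f\leq R_k(g)$, then $f^\#(n)\leq(g^\#)^2(n)$ for all $n\geq k$. Moreover, $g^\#\not\sqsubseteq g$.
\end{lemma}
\begin{proof}
For $n\geq k$ we have
\[f^\#(n)\leq R_n(R_n(g))(n)\leq g^\#(n+1)\leq(g^\#)^2(n).\]
For $n\geq k+2$ we have $g^\#(n)\geq R_1(R_{k+1}(g))(n)>R_k(g)(n)$.
\end{proof}

From now on a reducibility is fixed. We call $\Phi$ \emph{invariant} if $f\equiv g$ implies $\Phi(f)\approx\Phi(g)$, \emph{order-preserving} if $f\preceq g$ implies $\Phi(f)\sqsubseteq\Phi(g)$, and \emph{bounded} if there is $h$ with $\Phi(f)\sqsubseteq h$ on a cone. Cones always refer to $\preceq$. For the basic reducibility, these are the notions of the introduction.

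\subsection{Conventions}
The letters $G,H,W,X,Y,Z$ denote infinite subsets of $\N$, and $t,u,v,w$ denote finite subsets. The space $[H]^\omega$ of infinite subsets of $H$ carries the topology inherited from Cantor space. A set is \emph{above} $m$, or above $t$, if all its elements exceed $m$, or exceed all elements of $t$. We say that $v$ \emph{extends} $t$ if $t$ is an initial segment of $v$. We put
\[[t,H]=\{t\cup Z:Z\subseteq H\text{ and $Z$ is above }t\}.\]
Let $s_X(n)$ be the least element of $X$ greater than $n$. Then $s_X\in\F$, and $Y\subseteq X$ implies $s_X\leq s_Y$. Finite changes to $X$ do not affect the degree of $s_X$. We abbreviate $B^{s_X}_\alpha$ by $B^X_\alpha$.

\subsection{Cones and cubes}
The next lemma allows us to pass from statements about $[t,H]$ to statements about cones.

\begin{lemma}\label{LemmaCone}
If $s_H\preceq f$, then for every $t$ there is $X\in[t,H]$ with $f\equiv s_X$.
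\end{lemma}
\begin{proof}
Let $g=s_H\circ f$, so that $g\equiv f$. Put $Z=\{g^i(0):i\geq1\}\subseteq H$. If $g^i(0)\leq n<g^{i+1}(0)$, then
\[s_Z(n)=g^{i+1}(0)\leq g(n)\leq g^{i+2}(0)=s_Z^2(n).\]
Thus $s_Z\equiv f$, and a finite change puts $Z$ into $[t,H]$.
\end{proof}

The Galvin--Prikry theorem \cite{GP73} states that for each Borel $P\subseteq[H]^\omega$ there is $G\subseteq H$ such that $[G]^\omega$ is contained in $P$ or disjoint from $P$. We use it in the following standard form.

\begin{lemma}\label{LemmaFusion}
For each $m$, let $\mathcal P_m$ be a finite family of Borel subsets of $[H]^\omega$. There is $G\subseteq H$ such that, for all $m\in G$, each $P\in\mathcal P_m$ contains either all or none of the sets $Z\subseteq G$ above $m$.
\end{lemma}
\begin{proof}
Let $H_0=H$. Given $H_i$, put $m_i=\min H_i$ and choose $H_{i+1}\subseteq H_i\setminus\{m_i\}$ homogeneous for all members of $\mathcal P_{m_i}$. Take $G=\{m_i:i\in\N\}$.
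\end{proof}

\section{The invariance of fast-growing hierarchies}\label{SectHierarchy}
In this section we show that the hierarchy is independent of notations on a cone, and that it bounds all continuous maps on cubes. All arguments can be carried out in $\aca$.

\begin{lemma}\label{LemmaBasic}
Let $f\in\F$.
\begin{enumerate}
\item $B^f_\alpha\in\F$, and $f\leq B^f_\beta\leq B^f_\alpha$ whenever $\beta\leq\alpha$.
\item For finite $j$ we have $B^f_{\alpha+j}\leq(B^f_\alpha)^{2^j}$, with equality at all $n$ such that $N(\alpha+i)\leq n$ for all $i<j$. In particular, $B^f_{\alpha+j}\equiv B^f_\alpha$.
\item If $B^X_\alpha(n)=m$, then $m\in X$, and $B^Y_\alpha(n)=m$ for every $Y$ which agrees with $X$ on $(n,m]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first and third claims follow from \eqref{eqB} by induction on $\alpha$. By the first, $B^f_{\alpha+1}(n)\leq B^f_\alpha(B^f_\alpha(n))$, with equality if $N\alpha\leq n$. The second follows by induction on $j$.
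\end{proof}

\begin{lemma}\label{LemmaNorm}
Let $\lambda$ be zero or a countable limit ordinal. Let $B$ and $\tilde B$ be the hierarchies given by two norms $N$ and $\tilde N$ on $\lambda$. There is $h\in\F$ such that $B^g_\lambda\preceq\tilde B^f_\lambda$ whenever $g\preceq f$ and $h\preceq f$.
\end{lemma}
\begin{proof}
We may assume $\lambda>0$. For $k\geq1$, put
\[h_k(n)=\max\big(\{\tilde Nj:j<k\}\cup\{\tilde N(k+\beta):\beta<\lambda,\ N\beta\leq n\}\big),\]
and let $h$ eventually dominate every $h_k$. Suppose $g,h\preceq f$. Choose $k\geq1$ with $g\leq f^{2^k}$, and an iterate $p$ of $f$ with $h_k\leq p$. We show by induction on $\alpha\leq\lambda$ that
\[p\circ B^g_\alpha\leq\tilde B^f_{k+\alpha}\circ p.\]
First, by Lemma \ref{LemmaBasic},
\[p(g(n))\leq f^{2^k}(p(n))=\tilde B^f_k(p(n))\leq\tilde B^f_{k+\alpha}(p(n)).\]
Second, if $\beta<\alpha$ and $N\beta\leq n$, then $\tilde N(k+\beta)\leq p(n)$. Two uses of the induction hypothesis give
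\[p\big((B^g_\beta)^2(n)\big)\leq(\tilde B^f_{k+\beta})^2(p(n))\leq\tilde B^f_{k+\alpha}(p(n)).\]
This completes the induction. As $k+\lambda=\lambda$, we obtain $B^g_\lambda\leq\tilde B^f_\lambda\circ p\preceq\tilde B^f_\lambda$.
\end{proof}

\begin{corollary}\label{CorStages}
Let $\lambda$ be zero or a countable limit ordinal. On a cone, the degree of $B^f_\lambda$ is the same for any two given norms, and it depends on $f$ in an order-preserving way. Moreover, $(B^f_\lambda)'\equiv B^f_{\lambda+\omega}\not\preceq B^f_\lambda$ on a cone.
\end{corollary}
\begin{proof}
The first claim is Lemma \ref{LemmaNorm}. For the second, use a norm with $N(\lambda+j)=j$. Then $B^f_{\lambda+\omega}(n)=(B^f_\lambda)^{2^{n+1}}(n)$. This eventually exceeds each iterate of $B^f_\lambda$, and \eqref{eqJump} applies.
\end{proof}

We refer to \cite{APW} for dilators. A dilator $D$ is \emph{weakly finite} if every $D(n)$ is finite. In that case $N\alpha=\min\{n:\alpha\in D(n)\}$ is a norm on $D(\omega)$, and we write $B^f_D$ for $B^f_{D(\omega)}$. When $f$ is the successor function, this is the function $B_D$ of \cite{APW}.

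Every countable ordinal $\omega\cdot\alpha$ occurs as $D(\omega)$. Indeed, given a norm $N$ on $\alpha$, put
\begin{equation}\label{eqDilator}
D(A)=\sum_{\beta<\alpha}[A]^{1+N\beta}.
\end{equation}
Here $[A]^k$ consists of the decreasing $k$-tuples from $A$, ordered lexicographically. This dilator is weakly finite, and each summand of $D(\omega)$ has type $\omega$.

\begin{definition}
An \emph{assignment} on $H$ is a continuous map $X\mapsto\psi_X$ from $[H]^\omega$ to $\F$.
\end{definition}

\begin{lemma}\label{LemmaBound}
For every assignment $\psi$ on $H$ there is a normed countable limit ordinal $\Lambda$ such that $\psi_X\preceq B^X_\Lambda$ for all $X\subseteq H$.
\end{lemma}
\begin{proof}
Let $T$ consist of the pairs $(n,t)$ such that $t\subseteq H$ is nonempty, $n\leq\max t$, and $\psi_X(n)>\max t$ for some $X\in[t,H]$. By continuity, there is no infinite sequence $(n,t_0),(n,t_1),\ldots$ in $T$ in which each $t_{i+1}$ properly extends $t_i$. Hence $T$ is wellordered if we compare first by $n$ and then by the Kleene--Brouwer order on $t$. Let $\Lambda=T+\omega$. Give $(n,t)$ the norm $\max t$, and the $j$th additional element the norm $j$.

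We show by induction on $\alpha=(n,t)\in T$ that
\[\psi_X(n)\leq B^X_\alpha(x)\quad\text{for all }X\in[t,H],\text{ where }x=s_X(\max t).\]
Let $\beta=(n,t\cup\{x\})$. If $\beta\notin T$, then $\psi_X(n)\leq x$. Otherwise $\beta<\alpha$ and $N\beta=x$, so
\[\psi_X(n)\leq B^X_\beta(s_X(x))\leq(B^X_\beta)^2(x)\leq B^X_\alpha(x).\]
Now let $X$ and $n$ be arbitrary, and put $t=X\cap[0,s_X(n)]$. Whether or not $(n,t)\in T$, we get $\psi_X(n)\leq B^X_\Lambda(s_X^2(n))$.
\end{proof}

\section{Invariant operators as uniform assignments}\label{SectUniform}
An invariant operator comes with no bound on the constants which witness its invariance. In this section we find a cube on which such bounds exist. They play the role that uniform invariance plays in \cite{St82,SS88}.

An assignment $\varphi$ on $H$ \emph{represents} $\Phi$ if $\varphi_X\approx\Phi(s_X)$ for all $X\subseteq H$.

\begin{lemma}\label{LemmaContinuous}
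Every Borel operator is represented by an assignment.
\end{lemma}
\begin{proof}
Apply Lemma \ref{LemmaFusion} with $\mathcal P_m$ consisting of the sets
\[\{Z:\Phi(s_{t\cup Z})(n)=j\},\qquad t\subseteq[0,m],\quad n,j\leq m.\]
Let $H$ be the resulting set. Suppose that $X\subseteq H$ and $\Phi(s_X)(n)=j$, and choose $m\in X$ with $m\geq n,j$. Then $\Phi(s_Y)(n)=j$ for all $Y\in[X\cap[0,m],H]$. So $X\mapsto\Phi(s_X)$ is continuous on $[H]^\omega$.
\end{proof}

\begin{lemma}\label{LemmaUniform}
Suppose that $\Phi$ is invariant and is represented by an assignment. Then it is represented by an assignment $\varphi$ with the following properties:
\begin{enumerate}
\item for every $j$ there is $k$ such that $|X\mathbin\triangle Y|\leq j$ implies $\varphi_X\leq R_k(\varphi_Y)$;
\item if $\Phi$ is order-preserving, there is a single $k$ such that $Y\subseteq X$ implies $\varphi_X\leq R_k(\varphi_Y)$.
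\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi$ represent $\Phi$ on $H$. Call $X$ and $Y$ \emph{$k$-close} if $\psi_X\leq R_k(\psi_Y)$ and $\psi_Y\leq R_k(\psi_X)$. This is a closed condition. Two sets which are $k$-close to a third are $(k+1)$-close to each other.

Consider the Polish space of pairs $X,Y\subseteq H$ such that an element of $X\cap Y$ lies between any two elements of $X\mathbin\triangle Y$. For such a pair, $s_X\leq s_Y^2$ and $s_Y\leq s_X^2$. By invariance, the pair is $k$-close for some $k$. By the Baire category theorem, there is $k$ such that all pairs in some nonempty open set are $k$-close.

Take a pair $(X_0,Y_0)$ in this open set and a sufficiently large $m\in X_0\cap Y_0$. Put $u=X_0\cap[0,m]$ and $w=Y_0\cap[0,m]$. Whenever $Z,W\subseteq H$ are above $m$ and differ in at most one element, $u\cup Z$ and $w\cup W$ are $k$-close. So $u\cup Z$ and $u\cup W$ are both $k$-close to $w\cup W$, and hence $(k+1)$-close to each other. By induction on $j\geq1$, they are $(k+j)$-close whenever $|Z\mathbin\triangle W|\leq j$. Therefore $\varphi_Z=\psi_{u\cup Z}$ is an assignment on $H_1=H\setminus[0,m]$ with property (1). It represents $\Phi$ because $s_{u\cup Z}\equiv s_Z$.

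Now suppose that $\Phi$ is order-preserving. The Polish space of pairs $Y\subseteq X\subseteq H_1$ is covered by the closed sets defined by $\varphi_X\leq R_k(\varphi_Y)$. By the Baire category theorem again, there are $k$, $m_1$ and $t\subseteq v\subseteq H_1\cap[0,m_1]$ such that
\[\varphi_{v\cup Z}\leq R_k(\varphi_{t\cup W})\quad\text{for all }W\subseteq Z\subseteq H_1\text{ above }m_1.\]
By (1), there is $l\geq k$ such that $\varphi_Z\leq R_l(\varphi_{v\cup Z})$ and $\varphi_{t\cup W}\leq R_l(\varphi_W)$ for all such $Z$ and $W$. Hence $\varphi_Z\leq R_{l+2}(\varphi_W)$. It remains to restrict $\varphi$ to $H_1\setminus[0,m_1]$.
\end{proof}

The following property says that adding points in the past speeds up an assignment by at most a fixed amount.

\begin{definition}
An assignment $\psi$ on $H$ is \emph{steady} for a reducibility if there is $k$ with the following property. For all $t\subseteq v\subseteq H$ there is $n_0$ such that
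\[\psi_{v\cup Z}(n)\leq R_k(\psi_{t\cup Z})(n)\]
for all $n\geq n_0$ and all $Z\subseteq H$ above $v$.
\end{definition}

\begin{corollary}\label{CorSteady}
Let $\varphi$ be as in Lemma \ref{LemmaUniform}. Then $X\mapsto(\varphi_X)^\#$ is steady for the basic reducibility. If $\Phi$ is order-preserving, then $\varphi$ is steady for the given reducibility.
\end{corollary}
\begin{proof}
Given $t\subseteq v$, property (1) yields $n_0$ such that $\varphi_{v\cup Z}\leq R_{n_0}(\varphi_{t\cup Z})$ for all $Z$. By Lemma \ref{LemmaJump}, the first claim holds with $k=1$. The second claim is immediate from property (2).
\end{proof}

\section{Proof of the main theorem}\label{SectTheorem}
We prove Theorem \ref{MainIntro} in the following more general form.

\begin{theorem}\label{MainRestated}
Fix a reducibility, and let $\Phi$ be an invariant Borel operator which is not bounded. Then:
\begin{enumerate}
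\item $f\sqsubseteq\Phi(f)$ on a cone;
\item there is a countable limit ordinal $\lambda$ such that $\Phi(f)^\#\equiv B^f_\lambda$ on a cone;
\item if $\Phi$ is order-preserving, there is $\lambda$, zero or a countable limit ordinal, such that $\Phi(f)\approx B^f_\lambda$ on a cone.
\end{enumerate}
\end{theorem}

The first lemma deals with clause (1). Its idea is to examine $\varphi_X$ inside the gaps of $X$.

\begin{lemma}\label{LemmaPartOne}
Let $\Phi$ be invariant, and let $\varphi$ be as in Lemma \ref{LemmaUniform}. Then either $\Phi$ is bounded, or $f\sqsubseteq\Phi(f)$ on a cone.
\end{lemma}
\proof
By Lemma \ref{LemmaFusion}, we may shrink the set $H$ on which $\varphi$ is defined so that, for each nonempty $t\subseteq H$, the statement
\[\varphi_{t\cup W}(z_0)<z_1\]
has the same truth value for all $z_0<z_1$ in $H$ above $t$ and all $W\subseteq H$ above $z_1$. Call $t$ \emph{slow} if it is true, and \emph{fast} otherwise.

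We claim that if one $t$ is slow, then every nonempty $v\subseteq H$ is slow. Let $g(n)$ be the second element of $H$ above $t\cup\{n\}$. Then $\varphi_{t\cup W}(n)<g(n)$ whenever $W$ is above $g(n)$. Hence $\max(\varphi_{t\cup W},g)$ converges to $g$ as $\min W$ tends to infinity. By Lemma \ref{LemmaUniform}(1), there is $k$ such that
\[\varphi_{v\cup W}\leq R_k(\varphi_{t\cup W})\leq R_k(\max(\varphi_{t\cup W},g))\]
for all $W$. Fix $z_0\in H$ above $v$, and $z_1\in H$ greater than $R_k(g)(z_0)$. Since $R_k$ is continuous, $\varphi_{v\cup W}(z_0)<z_1$ when $\min W$ is large enough. This proves the claim.

Enumerate $H$ as $h_0<h_1<\cdots$ and let $G=\{h_{4i}:i\in\N\}$. Fix $X\subseteq G$.

Suppose first that all nonempty sets are slow. For $n\geq\min X$, take the least $i$ with $h_i>n$ and $i\equiv1\pmod 4$. The interval $[h_i,h_{i+1}]$ misses $X$, so
\[\varphi_X(n)\leq\varphi_X(h_i)<h_{i+1}\leq s_H^5(n).\]
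Thus $\varphi_X\preceq s_H$ for all $X\subseteq G$. By Lemma \ref{LemmaCone}, $\Phi$ is bounded.

Suppose now that all nonempty sets are fast. Let $Y=\{h_{i+2}:h_i\in X\}$. The sets $X$ and $Y$ interleave, so $s_X\equiv s_Y$. Hence there is $k$ such that $g=R_k(\varphi_X)$ bounds both $\varphi_X$ and $\varphi_Y$. Let $h_i<h_j$ be consecutive elements of $X$, with $h_i>\min X$. The intervals $[h_{i-1},h_{i+1}]$ and $[h_{j-1},h_{j+1}]$ miss $Y$, and $[h_{i+1},h_{j-1}]$ misses $X$. Therefore
\[g(h_{i-1})\geq h_{i+1},\qquad g(h_{i+1})\geq h_{j-1},\qquad g(h_{j-1})\geq h_{j+1}.\]
For $h_i\leq n<h_j$, it follows that $s_X(n)=h_j\leq g^3(n)$. Thus $s_X\preceq g\sqsubseteq\varphi_X$ for all $X\subseteq G$. By Lemma \ref{LemmaCone}, $f\sqsubseteq\Phi(f)$ on a cone.
\endproof

The second lemma shows that a steady assignment cannot oscillate between different stages of the hierarchy.

\begin{lemma}\label{LemmaPartTwo}
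Let $\psi$ be a steady assignment on $H$. There are $t,G\subseteq H$ and a normed ordinal $\lambda$, zero or a countable limit, such that for all $X\in[t,G]$:
\begin{enumerate}
\item $\psi_X\preceq B^X_\lambda$;
\item if $\lambda>0$, then $B^X_\lambda\sqsubseteq\psi_X$.
\end{enumerate}
\end{lemma}
\proof
Take $\Lambda$ from Lemma \ref{LemmaBound}. Let $k$ witness steadiness, and put $\chi_X=R_k(\psi_X)$. For $\theta\in\{\psi,\chi\}$, $v\subseteq H$ and $\beta<\Lambda$, let $P(\theta,v,\beta)$ be the set of $Z\subseteq H$ above $v$ such that
\[\theta_{v\cup Z}(\min Z)>(B^Z_\beta)^2(\min Z).\]
Apply Lemma \ref{LemmaFusion}, with $\mathcal P_m$ consisting of those $P(\theta,v,\beta)$ for which $v\subseteq[0,m]$ and $N\beta\leq m$. Let $G$ be the resulting set.

Say that $\theta$ \emph{exceeds $\beta$ after $v$} if $P(\theta,v,\beta)$ contains every $Z\subseteq G$ whose minimum is large enough. Suppose that $X\subseteq G$, that $x<y$ are consecutive elements of $X$, and that $N\beta\leq x$. By the choice of $G$ and Lemma \ref{LemmaBasic}(3),
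\begin{equation}\label{eqExceeds}
\theta\text{ exceeds $\beta$ after }X\cap[0,x]\iff\theta_X(y)>(B^X_\beta)^2(y).
\end{equation}

Call $\beta<\Lambda$ a \emph{bound} if there is $t\subseteq G$ such that $\psi$ does not exceed $\beta$ after any $v\subseteq G$ extending $t$. In that case \eqref{eqExceeds} gives, for $X\in[t,G]$ and all large $n$,
\[\psi_X(n)\leq\psi_X(s_X(n))\leq(B^X_\beta)^2(s_X(n))\leq(B^X_\beta)^3(n).\]
If there is a bound, write the least one as $\lambda+j$, with $\lambda$ zero or a limit and $j$ finite, and let $t$ witness it. If there is none, put $\lambda=\Lambda$ and $t=\varnothing$. In both cases (1) holds, and no $\beta<\lambda$ is a bound.

Suppose that $\lambda>0$. Let $\beta<\lambda$ and $u\subseteq G$ be arbitrary. Since $\beta$ is not a bound, $\psi$ exceeds $\beta$ after some $v\subseteq G$ extending $u$. By steadiness, whenever $Z\subseteq G$ and $\min Z$ is large enough,
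\[\chi_{u\cup Z}(\min Z)\geq\psi_{v\cup Z}(\min Z)>(B^Z_\beta)^2(\min Z).\]
So $\chi$ exceeds every $\beta<\lambda$ after every $u\subseteq G$.

Fix $X\subseteq G$. By \eqref{eqExceeds} with $\beta=0$, we have $\chi_X(y)>s_X(y)$ for all large $y\in X$. Applying this to the greatest element of $X$ not exceeding $n$, we get $s_X(n)\leq\chi_X(n)$ for all large $n$. Next, apply \eqref{eqExceeds} with $x=s_X(n)$ and $y=s_X^2(n)$. For all large $n$, and all $\beta<\lambda$ with $N\beta\leq n$, it gives
\[(B^X_\beta)^2(n)\leq(B^X_\beta)^2(y)<\chi_X(y)\leq\chi_X^3(n).\]
By \eqref{eqB}, we conclude that $B^X_\lambda\preceq\chi_X\sqsubseteq\psi_X$.
\endproof

\begin{proof}[Proof of Theorem \ref{MainRestated}]
Take $\varphi$ from Lemmas \ref{LemmaContinuous} and \ref{LemmaUniform}. Clause (1) is Lemma \ref{LemmaPartOne}.

For clause (2), apply Lemma \ref{LemmaPartTwo}, with the basic reducibility, to $\psi_X=(\varphi_X)^\#$. This is allowed by Corollary \ref{CorSteady}, and it yields $t$, $G$ and $\lambda$. For every $f$ in a suitable cone, Lemma \ref{LemmaCone} gives $X\in[t,G]$ with $s_X\equiv f$, and Corollary \ref{CorStages} gives $B^X_\lambda\equiv B^f_\lambda$. Also $\Phi(f)\approx\varphi_X$, so $\Phi(f)^\#\equiv\psi_X$ by Lemma \ref{LemmaJump}. If $\lambda=0$, then clause (1) implies $f^\#\preceq\Phi(f)^\#\preceq f$ on a cone, contradicting Lemma \ref{LemmaJump}. So $\lambda>0$, and $\Phi(f)^\#\equiv B^f_\lambda$ on a cone.

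For clause (3), apply Lemma \ref{LemmaPartTwo} to $\varphi$ itself, with the given reducibility. In the same way, we obtain $\lambda$ such that $\Phi(f)\sqsubseteq B^f_\lambda$ on a cone. The converse inequality follows from Lemma \ref{LemmaPartTwo}(2) if $\lambda>0$, and from clause (1) if $\lambda=0$.
\end{proof}

Theorem \ref{MainIntro} is the case of the basic reducibility. There, clause (1) ensures that $\Phi(f)^\#\equiv\Phi(f)'$ on a cone, and uniqueness follows from Corollary \ref{CorStages}. Every stage occurs, since $f\mapsto B^{\max(f,h)}_\lambda$ is order-preserving for the $h$ of Lemma \ref{LemmaNorm}. Together with \eqref{eqDilator}, this gives the following.

\begin{corollary}
For the basic reducibility, the unbounded order-preserving Borel operators are, up to equivalence on a cone, exactly the operators $f\mapsto B^f_D$ for weakly finite dilators $D$. Two dilators $D$ and $E$ give the same operator if and only if $D(\omega)$ and $E(\omega)$ have the same quotient by $\omega$.
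\end{corollary}

\begin{remark}
The assumption that $\Phi$ is Borel was used only in Lemma \ref{LemmaContinuous}, and only to apply the Ramsey property. Under projective determinacy all projective sets are Ramsey \cite{HK81}, so Theorem \ref{MainRestated} holds for projective operators. It holds for all operators in $\mathsf{ZF}+\mathsf{DC}$ if every set is Ramsey, as is the case in Solovay's model \cite{Ma77}.
\end{remark}

We finish by showing that Theorem \ref{MainIntro} is sharp. From here on, only the basic reducibility is considered.

\begin{proposition}
\leavevmode
\begin{enumerate}
\item There are continuous invariant operators $\Phi_r$, for real $r\in[0,1]$, such that for all $f$ and all $r<q$ we have
\[f\leq\Phi_r(f)\leq\Phi_q(f)\leq f'\quad\text{and}\quad\Phi_q(f)\not\preceq\Phi_r(f).\]
\item There is a bounded continuous order-preserving operator whose degree is not constant on any cone.
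\end{enumerate}
\end{proposition}
\begin{proof}
Let $f^*(n)$ be the least $i$ with $f^i(0)>n$. This function is nondecreasing and unbounded, and $1\leq f^*(n)\leq n+1$. If $f\leq g^k$, then $g^*\leq k\cdot f^*$.

For (1), put
\[\Phi_r(f)(n)=f^{\lceil f^*(n)^r\rceil}(n).\]
If $f\leq g^k$ and $g\leq f^k$, then $\lceil f^*(n)^r\rceil\leq k\lceil g^*(n)^r\rceil$, and so $\Phi_r(f)\leq\Phi_r(g)^{k^2}$. This proves invariance. The operator $\Phi_r(f)$ sends $f^i(0)$ to $f^{i+\lceil(i+1)^r\rceil}(0)$. A fixed iterate of it therefore increases the exponent $i$ by $O(i^r)$, whereas $\Phi_q(f)$ increases it by at least $i^q$.

For (2), put $\Phi(f)(n)=n+c_f(n)$, where
\[c_f(n)=\max_{m\leq n}\lceil(m+1)/f^*(m)\rceil.\]
Then $\Phi(f)(n)\leq2n+1$. If $f\leq g^k$, then $c_f\leq k\cdot c_g$, so $\Phi(f)\leq\Phi(g)^k$. Now fix $f$. Since $c_f(n)=o(n)$, for each $k$ and all large $n$ we have $\Phi(f)^k(n)\leq n+k\cdot c_f(2n)$. Choose $g\geq f$ so fast that $g^*(n)\cdot c_f(2n)=o(n)$. Then $c_g(n)/c_f(2n)$ tends to infinity, and hence $\Phi(g)\not\preceq\Phi(f)$.
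\end{proof}

\section{The strength of the classification}
In this section we prove Theorem \ref{ATRIntro}. Countable ordinals are now wellorders of subsets of $\N$, and continuous maps are given by codes. We use three known facts. The theory $\atr$ proves Ramsey's theorem for clopen sets, and it proves that of any two wellorders one is isomorphic to an initial segment of the other \cite[\S\S V.6, V.9]{Si09}. Conversely, by Friedman and Hirst \cite{FH90}, $\atr$ follows over $\aca$ from the statement that of any two wellorders one embeds into the other.

\begin{lemma}[$\atr$]\label{LemmaClopen}
Lemma \ref{LemmaFusion} holds for any sequence of finite families $\mathcal P_m$ of clopen sets.
\end{lemma}
\begin{proof}
For a set $Z$ above $m$, let its \emph{$m$-block} be the shortest nonempty initial segment which determines, according to the codes, the members of $\mathcal P_m$ that contain $Z$. Call this subfamily of $\mathcal P_m$ the \emph{colour} of the block.

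Given $X$, put $m=\min X$. Let $u$ be the $m$-block of $X\setminus\{m\}$, and let $w$ be the $m$-block of $X\setminus(\{m\}\cup u)$. Call $X$ \emph{good} if $u$ and $w$ have the same colour. This is a clopen condition, so it has a homogeneous set $G\subseteq H$.

Let $m=\min G$, and cut $G\setminus\{m\}$ into successive $m$-blocks. Two of them have the same colour, so some subset of $G$ is good. Hence all its infinite subsets are good. Now, for any $m\in G$, any two $m$-blocks in $G$ have the same colour as an $m$-block in $G$ lying above both. So they have the same colour.
\end{proof}

\begin{lemma}[$\aca$]\label{LemmaReversal}
Let $L$ and $M$ be wellorders, and fix norms on $\lambda=\omega\cdot L$ and $\mu=\omega\cdot M$. If $B^f_\lambda\preceq B^f_\mu$ on a cone, then $L$ embeds into $M$.
\end{lemma}
\proof
Extend the norm on $\mu$ to $\mu+\omega$. Choose $H$ with $s_H$ in the cone. All sets $X$ below are subsets of $H$. For $\beta\leq\lambda$ and $\gamma<\mu+\omega$, write $\beta\lhd\gamma$ if there is $n_0$ such that
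\[B^X_\beta(n)\leq B^X_\gamma(n)\quad\text{for all $X$ and all }n\geq n_0.\]
Here the two sides refer to the respective norms. The relation $\lhd$ is arithmetical, by Lemma \ref{LemmaBasic}(3).

By the Baire category theorem, there are $t$ and $k$ such that $B^X_\lambda\leq(B^X_\mu)^{2^k}$ for all $X\in[t,H]$. By Lemma \ref{LemmaBasic}, it follows that $\lambda\lhd\mu+k$. So for each $\beta\leq\lambda$ there is a least $e(\beta)$ with $\beta\lhd e(\beta)$, and $e$ is nondecreasing.

We claim that $e(\beta)<e(\beta+2)$ for $\beta<\lambda$. Let $\gamma=e(\beta+2)$, and fix $n$ so large that $(B^X_\beta)^4(n)\leq B^X_\gamma(n)$ for all $X$. Then $B^X_\gamma(n)>s_X(n)$, so there is a greatest $\delta<\gamma$ with $N\delta\leq n$. Thus
\begin{equation}\label{eqFourTwo}
(B^X_\beta)^4(n)\leq(B^X_\delta)^2(n)\quad\text{for all }X.
\end{equation}
It suffices to show that $\beta\lhd\delta$. If not, there are $X_1,X_2$ and $n<n_1<m_1<n_2<m_2$ such that
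\[B^{X_i}_\delta(n_i)<B^{X_i}_\beta(n_i)=m_i\quad\text{for }i=1,2.\]
Let $X=(X_1\cap(n_1,m_1])\cup(X_2\setminus[0,n_2])$. By Lemma \ref{LemmaBasic}(3), these relations remain true with $X$ in place of $X_i$. Hence $B^X_\delta(n)<m_1$ and $(B^X_\delta)^2(n)<m_2$. On the other hand, $X$ misses $(n,n_1]$ and $(m_1,n_2]$. So the first four iterates of $B^X_\beta$ at $n$ are at least $n_1$, $m_1$, $n_2$ and $m_2$, respectively. This contradicts \eqref{eqFourTwo} and proves the claim.

Now let $a<b$ in $L+1$. By the claim, $e(\omega\cdot b)\geq e(\omega\cdot a)+j$ for all finite $j$. Sending $a$ to the quotient of $e(\omega\cdot a)$ by $\omega$ therefore embeds $L+1$ into $M+1$. This map restricts to an embedding of $L$ into $M$.
\endproof

\begin{proof}[Proof of Theorem \ref{ATRIntro}]
Assume $\atr$. We check that the proof of Theorem \ref{MainRestated}(3) goes through for a continuous operator. Lemma \ref{LemmaContinuous} is not needed. The two applications of the Baire category theorem in Lemma \ref{LemmaUniform} are finite-extension constructions, available in $\aca$. Lemmas \ref{LemmaPartOne} and \ref{LemmaPartTwo} each apply Lemma \ref{LemmaFusion} once, to clopen sets, and this is covered by Lemma \ref{LemmaClopen}. By continuity, the properties ``slow,'' ``exceeds'' and ``bound'' are arithmetical, as are the statements proved by transfinite induction.

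So any two operators as in (2) are equivalent on a cone to $B^f_\lambda$ and $B^f_\mu$, for some wellorders $\lambda$ and $\mu$. One of these is isomorphic to an initial segment of the other. Lemmas \ref{LemmaBasic} and \ref{LemmaNorm} now yield (2).

Assume (2), and let $D$ be a weakly finite dilator. Write $D(\omega)=\lambda+j$, with $\lambda$ zero or a limit and $j$ finite. Take $h$ from Lemma \ref{LemmaNorm}. The operator $f\mapsto B^{\max(f,h)}_\lambda$ is continuous, order-preserving and unbounded, and it is equivalent to $B^f_D$ on a cone. This yields (3).

Finally, assume (3), and let $L$ and $M$ be wellorders. By \eqref{eqDilator}, there are weakly finite dilators whose values at $\omega$ are $\omega\cdot L$ and $\omega\cdot M$. By Lemma \ref{LemmaReversal}, one of $L$ and $M$ embeds into the other. The theorem of Friedman and Hirst gives $\atr$.
\end{proof}

\begin{remark}
The arithmetical sets and the hyperarithmetical sets form $\omega$-models of $\aca$ in which $\atr$ fails. So the classification is false in both of these models, already for continuous operators.
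\end{remark}

\end{document}
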